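# Threshold instability implies rate-induced tipping: a short proof by shooting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wieczorek, Xie and Ashwin proved that, in any dimension, threshold instability of a sink forces rate-induced tipping for a suitably timed input. Their proof compactifies time and uses Fenichel's theory to construct and locate a nonautonomous threshold. We prove the theorem without these tools. A slowly driven solution that starts very near the edge state can leave a small ball around it only through one of two doors. In a connected family that uses both doors, some solution therefore never leaves. The argument also removes the assumption that the given input converges exponentially.

## 1. The theorem

### Setting

We follow [WXA]. Let $f:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ be $C^1$, and consider

$$\dot x=f(x,\Lambda(rt)),\qquad r>0. \tag{1}$$

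An *input* is a $C^1$ map $\Lambda:\mathbb R\to\mathbb R^m$ with limits $\lambda^\pm$ at $\pm\infty$. It *traces* the compact path $\overline{\Lambda(\mathbb R)}$. It is *exponential* if, for some $\mu>0$, the function $\exp(\mu|\tau|)\Lambda'(\tau)$ has finite limits at $\pm\infty$. (In [WXA] this is called exponentially bi-asymptotically constant.)

Fix a path $P$. The *frozen system* $\dot x=f(x,\lambda)$ is assumed to have the following objects, each varying $C^1$-smoothly with $\lambda$.

- A hyperbolic sink $e(\lambda)$, for all $\lambda\in P$. We write $e^\pm=e(\lambda^\pm)$.
- An *edge state* $\eta(\lambda)$, which is a hyperbolic equilibrium with exactly one unstable direction. We write $\eta^+=\eta(\lambda^+)$.
- A *regular threshold* $\theta(\lambda)\ni\eta(\lambda)$. This is an embedded, orientable, forward-invariant hypersurface in which $\eta(\lambda)$ is stable and attracts every orbit.

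The last two need not exist on all of $P$. Let $d(x,\lambda)$ be the signed distance from $x$ to $\theta(\lambda)$. As in [WXA, Appendices A.3 and B], it is defined and continuous near the threshold (see Remark 2).

The sink is *threshold unstable on $P$* if $d(e(\lambda_1),\lambda_2)$ vanishes at some $(\lambda_a,\lambda_b)\in P^2$ and takes both signs in every neighbourhood of that point in $P^2$.

It is *forward threshold unstable for $\Lambda$* if

$$\Delta(\alpha,\beta)=d\big(e(\Lambda(\alpha)),\Lambda(\beta)\big)$$

vanishes at some $(a,b)$ with $a<b$ and takes both signs in every neighbourhood of $(a,b)$. In this situation the edge state *limits to* $\eta^+$ if the branch $\eta$ exists on $\overline{\Lambda([b_0,\infty))}$ for some $b_0<b$.

The *solution from $e^-$* is the solution of (1) that tends to $e^-$ as $t\to-\infty$. There is *R-tipping from $e^-$* if, as $t\to+\infty$, this solution tends to $\eta^+$ for one rate $r_1$ but not for some other rate $r_2$.

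> **Theorem** (cf. [WXA, Theorem 7.3]).
>
> **(a)** Let $P$ be a path that can be traced by an exponential input. If $e$ is threshold unstable on $P$, then some exponential input tracing $P$ gives R-tipping from $e^-$.
>
> **(b)** Let $\Lambda$ be an input tracing $P$. Suppose that $e$ is forward threshold unstable for $\Lambda$ and that the edge state limits to $\eta^+$. Then there is a smooth increasing diffeomorphism $\sigma$ of $\mathbb R$ such that $\Lambda\circ\sigma$ gives R-tipping from $e^-$. If $\Lambda$ is exponential, so is $\Lambda\circ\sigma$.
>
> In both parts $r_1$ can be prescribed, and every sufficiently small rate serves as $r_2$.

The condition on $P$ in (a) is used tacitly in [WXA]. It loses nothing, since the conclusion implies it (see also Remark 1).

### Previous work

Ashwin, Perryman and Wieczorek [APW, Theorem 3.2] gave a criterion of this kind for $n=1$. Their slow–fast–slow reparametrisation is used in [KJ], in [WXA] and here. Kiers and Jones [KJ] extended their criterion to all $n$ when the sink lies in the future basin of a *different sink*. That result does not produce a solution converging to the edge state. Nor does it cover thresholds with the same basin on both sides.

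The theorem above is due to Wieczorek, Xie and Ashwin, for exponential inputs, and theirs is the only proof I know. It has four stages:

1. Compactify time, using [WXJ].
2. Identify the solution from $e^-$ and a nonautonomous threshold with invariant manifolds of the compactified system (their Propositions 6.1–6.4).
3. Locate both manifolds by Fenichel's persistence theory [F] (their Theorems 7.1 and 7.2).
4. Estimate the signed distance between them and apply the intermediate value theorem along a segment of jump parameters (their Appendix B).

### What is new

We keep the segment of jump parameters, but never construct the nonautonomous threshold. Compactification, persistence theory and the distance estimates are replaced by one observation about linear equations, (Z) below, and the connectedness of the segment. Part (a) gets a direct proof that needs no analysis near the edge state. As a by-product, (b) holds with no assumption on the rate of convergence of $\Lambda$. An extension to non-exponential inputs was proposed in [WXA, Section 8(e)].

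The shooting step is the simplest case of Ważewski's principle [W]. Topological methods of this kind are well established for fast–slow systems (see, for example, [M]), and rescaling to a linear limit is a standard device.

Besides basic ODE theory and calculus, we use one textbook result, for a single autonomous $C^1$ vector field. This is the local stable manifold theorem [H, Chapter IX]: near a hyperbolic equilibrium, the points whose forward orbits stay in a suitable small neighbourhood form a $C^1$ manifold whose tangent space at the equilibrium is the stable subspace.

## 2. Slow inputs near a hyperbolic equilibrium

Let $Q\subset\mathbb R^m$ be compact. Let $z(\lambda)$, $\lambda\in Q$, be a continuous branch of hyperbolic equilibria with at most one unstable direction; we shall take $z=e$ or $z=\eta$. Put $A(\lambda)=D_xf(z(\lambda),\lambda)$.

In this section $\lambda(t)$ is a $C^1$ curve in $Q$, and $x$ solves $\dot x=f(x,\lambda(t))$. By compactness and the implicit function theorem, uniformly on $Q$,

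$$f(z(\lambda)+y,\lambda)=A(\lambda)y+o(|y|),\qquad \tfrac{d}{dt}z(\lambda(t))=O(|\dot\lambda(t)|). \tag{2}$$

All three lemmas come from the following observation.

> **(Z)** Let $A$ be a hyperbolic matrix, and let $I=(-\infty,0]$ or $I=\mathbb R$. Let $Y_k$ be uniformly bounded $C^1$ functions on intervals exhausting $I$. Suppose that $Y_k(0)\to v$ and that $\dot Y_k-AY_k\to0$ locally uniformly. Then $v$ lies in the unstable subspace of $A$. If $I=\mathbb R$, then $v=0$.

Indeed, variation of constants gives $Y_k(t)\to\exp(tA)v$, so $\exp(tA)v$ is bounded on $I$.

**Lemma 1 (exit).** *Given $\kappa>0$, the following holds for all sufficiently small $\rho>0$. Put $y(t)=x(t)-z(\lambda(t))$. Suppose that $|y(t_0)|\le\rho^2$ and that $|\dot\lambda|\le\rho^2$ for $t\ge t_0$. If $|y|$ reaches $\rho$, first at time $t_1>t_0$, then*

- *$\frac{d}{dt}|y|>0$ at $t_1$, and*
- *$y(t_1)/\rho$ is within $\kappa$ of a unit unstable eigenvector of $A(\lambda(t_1))$.*

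*In particular, for a branch of sinks, $|y|<\rho$ for all $t\ge t_0$.*

*Proof.* Suppose there are counterexamples $(\lambda_k,y_k)$ with $\rho_k\to0$. Shift time so that $t_1=0$, call the initial times $t_{0,k}$, and put $Y_k=y_k/\rho_k$. Along a subsequence, $\lambda_k(0)\to\lambda_*$ and $Y_k(0)\to v$ with $|v|=1$. On $[t_{0,k},0]$ we have $|Y_k|\le1$, so (2) gives, uniformly,

$$\dot Y_k=A(\lambda_k(t))Y_k+o(1).$$

Since $Y_k(t_{0,k})\to0$ and $|Y_k(0)|=1$, Gronwall's inequality forces $t_{0,k}\to-\infty$. Also $\lambda_k(t)\to\lambda_*$ locally uniformly. By (Z), $v$ is a unit unstable eigenvector of $A(\lambda_*)$. Hence

$$\langle Y_k(0),\dot Y_k(0)\rangle\to\langle v,A(\lambda_*)v\rangle>0.$$

The unstable eigenline is continuous in $\lambda$, so both conclusions hold for large $k$. This is a contradiction. ∎

**Lemma 2 (convergence).** *There is $\rho_0>0$ with the following property. If $\lambda(t)\to\lambda^*$ and $\limsup|x(t)-z(\lambda^*)|\le\rho_0$ as $t\to+\infty$, then $x(t)\to z(\lambda^*)$. The same holds as $t\to-\infty$.*

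*Proof.* Otherwise there are curves $\lambda_k(t)\to\lambda_k^*$ and solutions $x_k$ such that $y_k=x_k-z(\lambda_k^*)$ satisfies $0<\delta_k:=\limsup_t|y_k(t)|\to0$. Choose $t_k$ with $|y_k(t_k)|\ge\delta_k/2$, and so far out that

$$|y_k(t)|\le2\delta_k,\qquad|\lambda_k(t)-\lambda_k^*|\le\delta_k^2\qquad\text{for }|t-t_k|\le k.$$

Put $Y_k(t)=y_k(t_k+t)/\delta_k$. Along a subsequence, $\lambda_k^*\to\lambda_*$ and $Y_k(0)\to v\ne0$. By (2), $\dot Y_k=A(\lambda_*)Y_k+o(1)$ on $[-k,k]$. This contradicts (Z). ∎

The next lemma is known [APW, Theorem 2.2 and Lemma 2.3]. We prove it so that nothing depends on persistence theory.

**Lemma 3 (tracking).** *For any input $\lambda(t)$ with values in $P$, there is at most one solution from $e^-$. If $\rho$ is sufficiently small and $|\dot\lambda|\le\rho^2$, this solution exists on $\mathbb R$, stays within $\rho$ of $e(\lambda(t))$, and tends to $e^+$.*

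*Proof.* Let $u$ be the difference of two distinct solutions from $e^-$. As $t\to-\infty$ we have $u\to0$ and $\dot u=A(\lambda^-)u+o(|u|)$. Let $t_k$ maximise $|u|$ on $(-\infty,-k]$. Applied to a subsequence of $u(t_k+\cdot)/|u(t_k)|$, (Z) yields a unit unstable vector at a sink, which is impossible.

For existence, start a solution at $e(\lambda(-k))$ at time $-k$. By Lemma 1 it stays within $\rho$ of $e(\lambda(t))$. By Arzelà–Ascoli, a subsequence of these solutions converges to a solution on $\mathbb R$ with the same bound. By Lemma 2 its limits are $e^\pm$. ∎

**Reduction.** The inputs constructed below have bounded derivative. By Lemma 3, for all small $r$ the solution from $e^-$ tends to $e^+\ne\eta^+$. So it remains only to make this solution tend to $\eta^+$ at *one* rate. A linear change of the input's time variable then moves that rate to any prescribed value.

From now on, fix a smooth nondecreasing function $\xi$ with $\xi=0$ on $(-\infty,-1]$ and $\xi=1$ on $[0,\infty)$.

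## 3. Proof of (a)

The input will rest near $\lambda_a$, run quickly through all of $P$, and stop near $\lambda_b$.

If an exponential input $\Lambda_*$ traces $P$, then $\gamma(u)=\Lambda_*(\tan u)$ extends to a $C^1$ map of $[-\pi/2,\pi/2]$ onto $P$. By compactness, if $\gamma(u)$ is close to $\lambda_a$, then $u$ is close to $\gamma^{-1}(\lambda_a)$. Thus points of $P$ near $\lambda_a$ are joined to $\lambda_a$ by short arcs of $\gamma$. The same holds for $\lambda_b$.

Choose pairs $(\lambda_1^\pm,\lambda_2^\pm)\in P^2$ near $(\lambda_a,\lambda_b)$ with $\pm d(e(\lambda_1^\pm),\lambda_2^\pm)>0$. Concatenate arcs of $\gamma$, slowing to rest at each junction, to obtain a $C^1$ curve $\Gamma:[0,3]\to P$ such that:

- on $[0,1]$ it runs from $\lambda_1^-$ to $\lambda_1^+$, staying near $\lambda_a$;
- on $[1,2]$ it covers $P$;
- on $[2,3]$ it runs from $\lambda_2^-$ to $\lambda_2^+$, staying near $\lambda_b$.

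Here "near" means that $d$ is defined and continuous around $(e(\Gamma(c)),\Gamma(c+2))$ for every $c\in[0,1]$.

For such $c$, put $\Lambda_c(\tau)=\Gamma(c+2\xi(\tau))$. This input traces $P$, and it is exponential because its derivative has compact support. At rate $r$, its solution $x_c$ from $e^-$ equals $e(\Gamma(c))$ until time $-1/r$. Hence $x_c(0)=e(\Gamma(c))+O(1/r)$, uniformly in $c$.

For large $r$, the continuous function $c\mapsto d(x_c(0),\Gamma(c+2))$ is therefore negative at $0$ and positive at $1$. At a zero $c$ we have $x_c(0)\in\theta(\lambda^+)$, where $\lambda^+=\Gamma(c+2)$. The input equals $\lambda^+$ for $t\ge0$, so $x_c(t)\to\eta^+$. ∎

## 4. Proof of (b)

The hypotheses are invariant under increasing reparametrisation, so we may assume $|\Lambda'|\le1$. For an exponential input, a linear change of time achieves this. In general, replace $\Lambda$ by $\Lambda\circ h$, where $h^{-1}(s)=\int_0^s g$ for a smooth $g\ge1+|\Lambda'|$.

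We write $f(x,s)$, $e(s)$, $\eta(s)$, $\theta(s)$ and $d(x,s)$ for the values at $\lambda=\Lambda(s)$. We need two facts about the frozen system.

**(F1)** *The threshold $\theta(s)$ is transverse to the unstable eigenline at $\eta(s)$, and every frozen orbit that tends to $\eta(s)$ eventually lies in $\theta(s)$.* Indeed, $\eta(s)$ is stable within $\theta(s)$, so a neighbourhood of $\eta(s)$ in $\theta(s)$ lies in the local stable manifold. The two manifolds have the same dimension, so they coincide near $\eta(s)$.

**(F2)** *The sign of $d(\cdot,s)$ is constant along any frozen orbit segment in its domain.* Indeed, the vector field is tangent to $\theta(s)$, so the set of times at which $d=0$ is open as well as closed.

### Step 1. The family of inputs

For $c=(\alpha,\beta)$ near $c_0=(a,b)$ and small $\varepsilon>0$, put

$$\sigma_{c,\varepsilon}(t)=\alpha+\varepsilon t+(\beta-\alpha)\,\xi(t/\varepsilon).$$

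Since $\alpha<\beta$, this is an increasing diffeomorphism of $\mathbb R$. It has slope $\varepsilon$ outside $[-\varepsilon,0]$. So $\Lambda\circ\sigma_{c,\varepsilon}$ has bounded derivative, and it is exponential if $\Lambda$ is.

Let $x_{c,\varepsilon}$ be the solution from $e^-$ for this input at rate $1$. For $t\le-\varepsilon$ it equals $X(t+\alpha/\varepsilon)$, where $X$ is the solution given by Lemma 3 for the input $\Lambda(\varepsilon t)$ and the radius $\sqrt\varepsilon$. During $[-\varepsilon,0]$ it moves by $O(\varepsilon)$. Thus $x_{c,\varepsilon}(0)$ is continuous in $c$, and for $t\ge0$ the solution satisfies

$$\dot x=f(x,\beta+\varepsilon t),\qquad x(0)=e(\alpha)+O(\sqrt\varepsilon), \tag{3}$$

with the error uniform in $c$.

Let $x_{c,0}$ be the frozen solution defined by (3) with $\varepsilon=0$. For $t\ge0$ and $\varepsilon\ge0$ put

$$y_{c,\varepsilon}(t)=x_{c,\varepsilon}(t)-\eta(\beta+\varepsilon t).$$

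On compact time intervals of existence, $y_{c,\varepsilon}$ depends continuously on $c$. It also tends to $y_{c,0}$ as $\varepsilon\to0$, locally uniformly in $c$.

### Step 2. Two doors

The orbit $x_{c_0,0}$ lies in $\theta(b)$ and tends to $\eta(b)$, so its closure $K$ is a compact subset of $\theta(b)$. Choose an open set $U\supset K$ such that $d(x,s)$ is defined and continuous for $x\in U$ and $s$ near $b$.

Let $w(s)$, $s\ge b_0$, be a continuous unit unstable eigenvector at $\eta(s)$. Let $\nu$ be the unit normal to $\theta(b)$ at $\eta(b)$ for which

$$d(\eta(b)+y,b)=\langle\nu,y\rangle+o(|y|). \tag{4}$$

By (F1), after replacing $w$ by $-w$ if necessary, $\kappa:=\frac12\langle\nu,w(b)\rangle$ lies in $(0,\frac12]$. Define two disjoint *doors*

$$D_\pm(s)=\{\,y:\ |y|=\rho,\ \ |y/\rho\mp w(s)|\le\kappa\,\}.$$

On $D_\pm(b)$ we have $\pm\langle\nu,y\rangle\ge\kappa\rho$. Using (4), fix $\rho\in(0,1)$ so small that Lemmas 1 and 2 apply to $\eta$ on $\overline{\Lambda([b_0,\infty))}$, and that the following holds for $\beta=b$:

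> **(i)** The closed $\rho$-ball about $\eta(\beta)$ lies in $U$, and $\pm d(\eta(\beta)+y,\beta)>0$ for $y\in D_\pm(\beta)$.

Then fix $T>0$ so large that the following holds for $c=c_0$:

> **(ii)** $x_{c,0}([0,T])\subset U$ and $|y_{c,0}(T)|<\rho^2$.

Both conditions persist for $c=(\alpha,\beta)$ in a small disc about $c_0$. By forward threshold instability, this disc contains points $c_\pm$ with $\pm\Delta(c_\pm)>0$. Let $S$ be the segment joining them.

For all small $\varepsilon\ge0$ we have $\varepsilon\le\rho^2$, and $|y_{c,\varepsilon}(T)|<\rho^2$ for every $c\in S$. By Lemma 1, after time $T$ each $y_{c,\varepsilon}$ does exactly one of three things:

- it stays in $|y|<\rho$ forever;
- it first reaches $|y|=\rho$ transversally, in the door $D_+(\beta+\varepsilon t)$;
- it first reaches $|y|=\rho$ transversally, in the door $D_-(\beta+\varepsilon t)$.

*Exit through a given door persists under small perturbations.* If the exit time is $t_1$, then for small $\delta>0$ we have $|y|<\rho$ on $[T,t_1-\delta]$ and $|y(t_1+\delta)|>\rho$. Nearby members of the family satisfy the same inequalities. They therefore exit at a nearby time and place, and so through the same door.

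### Step 3. Shooting

The frozen orbit $x_{c_+,0}$ starts with $d=\Delta(c_+)>0$. By (i) and (ii), it remains in $U$ up to and including its exit time, or forever if it does not exit. By (F2), it keeps $d>0$ throughout.

If it never exited, it would tend to the edge state by Lemma 2, and so meet the threshold by (F1). This is impossible, so it exits. By (i), it exits through $D_+$. In the same way, $x_{c_-,0}$ exits through $D_-$.

Fix $\varepsilon>0$ so small that $y_{c_\pm,\varepsilon}$ still exit through $D_\pm$. The two sets

$$S_\pm=\{c\in S:\ y_{c,\varepsilon}\text{ exits through }D_\pm\}$$

are disjoint, nonempty and open in $S$. Since $S$ is connected, some $c\in S$ lies in neither. For this $c$ we have $|y_{c,\varepsilon}(t)|<\rho$ for all $t\ge T$, and Lemma 2 gives $x_{c,\varepsilon}(t)\to\eta^+$. Take $\sigma=\sigma_{c,\varepsilon}$. ∎

## 5. Remarks on the hypotheses

**Remark 1 (paths).** In [WXA, Definition 2.2], a path is any compact set that is the closure of a $C^1$ image of $\mathbb R$. Read literally, this admits the square $[-1,1]^2$, in which $(\sin\tau,\sin\sqrt2\,\tau)$ is dense. With $\lambda=(p,q)$ and $f=(x-p)(x-p-1)$, the sink $x=p$ is threshold unstable on the square. Yet no input traces the square, because an input traces a set of area zero.

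So the condition on $P$ in (a) cannot be omitted. The proof in [WXA] assumes it when it begins by choosing an exponential input that traces $P$.

**Remark 2 (signed distance).** We use $d$ only near a compact set $K\subset\theta(\lambda_b)$ and for $\lambda$ near $\lambda_b$, where $\lambda_b=\Lambda(b)$ in part (b). If remote parts of a noncompact $\theta(\lambda)$ approach $K$ as $\lambda\to\lambda_b$, then $d$ is understood to be measured from the sheet that continues a neighbourhood of $K$.

The proof is unchanged, because $f$ is tangent to this sheet and, in (b), the sheet contains $\eta(\lambda)$. To check the latter, let $\Pi$ be the stable spectral projection at $\eta(\lambda_b)$. The implicit function theorem gives a point of the sheet near $\eta(\lambda_b)$ at which $\Pi f=0$. Since $\Pi$ is injective on the tangent space there, $f=0$ at that point. By local uniqueness of the equilibrium, the point is $\eta(\lambda)$.

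**Remark 3 (other edge states).** The proof of (a) uses only two properties of the edge state: orbits in $\theta(\lambda)$ converge to it, and it does not contain $e(\lambda)$. So (a) holds equally for periodic or other compact regular edge states.
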